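\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{{\bf H}}
\newcommand{\RR}{{\bf R}}
\newcommand{\M}{{\cal M}}
\newcommand{\tM}{\tilde{\cal M}_{k+1}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\std}{{\rm std}}
\newcommand{\muloc}{\mu_{\rm loc}}
\newcommand{\dvol}{d{\rm vol}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\bf Two Points on a Bubble: Short Proofs of the Boundary
Contributions to Simple Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groisser and Sadun showed that connections with one small bubble supply
$6/64$ of the simple type relation when the point class is represented by
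a subvariety, and $1/8$ when it is represented by a differential form. We
give short proofs of both theorems. The parameters of a bubble amount to a
quaternionic affine map, taken up to sign, and such a map is determined by
its values at two points. With these values as coordinates, each problem
becomes the square of a one-point problem with the diagonal removed. The
two answers, out of $64$, are then $(4^2-4)/2=6$ and $4^2/2=8$.
\end{abstract}

\section{Introduction}

This paper is about two numbers attached to the ends of anti-self-dual
(ASD) moduli spaces. The simple type condition of Kronheimer and Mrowka
\cite{KM} compares the moduli spaces of charges $k+1$ and $k$. Gluing in a
small instanton also relates these spaces, and one may ask how much of
simple type it accounts for. Groisser and Sadun \cite{GS} gave two answers,
one in intersection theory and one in de Rham theory, by two separate and
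lengthy arguments. We derive both from one change of variables.

We first fix notation. Let $N$ be a closed, connected, oriented Riemannian
four-manifold. Let ${\cal B}_k^*$ be the space of gauge classes of
irreducible connections on an $SU(2)$ or $SO(3)$ bundle $P_k$ of charge
$k$, and let $\M_k$ be the ASD moduli space. If $\omega$ is a formal
product of homology classes of $N$ with $\deg\mu(\omega)=\dim\M_k$, its
Donaldson invariant is $D(\omega)=\#(\M_k\cap V_\omega)$, where $V_\omega$
is a geometric representative of $\mu(\omega)$. Simple type is the
relation $D({\rm pt}^2\omega)=4D(\omega)$.

Call $F_A^-$ {\it reducible at} $p$ if it has rank at most one as a map
$\Lambda^2_-T_pN\to\mathfrak{su}(2)$. The set $\nu_p$ of connections with
this property represents $-4\mu({\rm pt})$ \cite{S1}, so simple type reads
\[
\#(\M_{k+1}\cap V_\omega\cap\nu_p\cap\nu_q)=64\,D(\omega).
\]
The first theorem of \cite{GS} evaluates the left side on the
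``perturbed moduli space'' $\tM$, which consists of backgrounds in $\M_k$
with a charge-one bubble spliced in by an explicit formula.

\begin{theorem}[Groisser--Sadun]\label{main1}
Let $4k\ge3b_++5$, and let $p,q=(\pm L,0,0,0)$ in a fixed coordinate patch
of $N$. Fix $\omega$, $K>0$ and $\alpha\in(0,2)$, and let $\tM^0$ be the
part of $\tM$ where the bubble has size $\la<KL^\alpha$. If $V_\omega$ is
generic and $L$ is small enough, then
\[
\#(\tM^0\cap V_\omega\cap\nu_p\cap\nu_q)=6\,D(\omega).
\]
\end{theorem}

We recall the splicing formula in \S\ref{s:splice} and the meaning of
``generic'' in \S\ref{s:count}. The metric is arbitrary; it need not be
flat on the patch.

The second theorem concerns the Chern-Weil form
$\mu_d(p)\in\Omega^4({\cal B}^*_{k+1})$ that represents $\mu({\rm pt})$ and
is based at $p$. For a 4-form $\varphi$ on $N$ put
$\mu_d(\varphi)=\int_N\mu_d(p)\varphi(p)$. Let $Z_{\la_0}\subset\M_{k+1}$
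be the 8-dimensional fiber of instantons with a fixed irreducible
background and one bubble of size less than $\la_0$. If these fibers
accounted for simple type, the integral of $\mu_d(p)\wedge\mu_d(q)$ over
one of them would be $4$.

\begin{theorem}[Groisser--Sadun]\label{main2}
Let $k\ge1$, and suppose $Z_{\la_0}$ satisfies the hypotheses
{\rm(Z1)--(Z5)} of {\rm\cite[\S7]{GS}}. For small $\la_0$ and all
$p,q\in N$, the integral
$I(p,q)=\int_{Z_{\la_0}}\mu_d(p)\wedge\mu_d(q)$ converges absolutely, and
\begin{equation}\label{lims}
\lim_{\la_0\to0}\ \lim_{q\to p}I(p,q)=\frac12,\qquad
\lim_{\la_0\to0}I(p,p)=0,
\end{equation}
with all limits uniform in $p$. If $\varphi_L$ are smooth 4-forms of
integral one, bounded in $L^1$ and supported within distance $L$ of $p$,
then
\begin{equation}\label{smeared}
\lim_{\la_0\to0}\ \lim_{L\to0}\int_{Z_{\la_0}}
\mu_d(\varphi_L)\wedge\mu_d(\varphi_L)=\frac12 .
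\end{equation}
\end{theorem}

We use only part of (Z1)--(Z5), and state that part in \S\ref{s:fiber}. As
in \cite{GS}, it remains a hypothesis. The $L^1$ bound is automatic for
nonnegative $\varphi_L$. It is tacit in \cite{GS}, where (\ref{smeared}) is
also obtained by averaging (\ref{lims}).

The proof of Theorem \ref{main1} in \cite{GS}, which is summarized in
\cite{S2}, starts from the model in which the curvatures of background and
bubble simply add. It matches magnitudes at $p$ and $q$ along an ellipsoid,
matches gluing angles there, and then passes from the model to $\tM$ by
holonomy estimates, an interpolation and an iteration. The proof of Theorem
\ref{main2} splits $\mu_d(p)$ into a local term, integrated by residues,
and a remainder, controlled by a long chain of weighted Sobolev estimates.
We keep the model, the splitting, and the dimension count of
\S\ref{s:count}; these ideas are Groisser and Sadun's. We use none of their
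lemmas. On flat $\RR^4$ the value $1/2$ was also computed in
\cite[\S6.1]{BFTT}.

Our strategy is as follows. A bubble centered at $y$ carries its own
quaternionic coordinate $w=c(x-y)$, in which $\pm c$ records the size and
the gluing angle. The values $w(p)$ and $w(q)$ can be any two
{\it distinct} quaternions, and they determine the bubble. We show that,
whatever the gluing data, a spliced connection has reducible curvature at
exactly four points near its bubble, and that these sit at almost fixed
values of $w$. To lie in $\nu_p\cap\nu_q$ it must put one of the four at
$p$ and another at $q$. Up to the sign of $c$, there are $4\cdot3/2=6$ ways
to do so. No rate of convergence to the model is needed. In de Rham theory
the four points are replaced by the charge density of the instanton. The
diagonal then has measure zero, which explains why $6$ becomes $8$.

In \S\ref{s:model} we solve the one-point model and record the change of
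variables. Theorem \ref{main1} is proved in
\S\S\ref{s:splice}--\ref{s:count}. After setting up the de Rham problem in
\S\ref{s:fiber}, we integrate the local term in \S\ref{s:local} and the
remainder in \S\ref{s:rem}. The one estimate needed for the remainder is
proved in \S\ref{s:est}, from H\"older's inequality and a pointwise bound
on the Green operator given in the appendix. Obtaining such bounds from
Kato's inequality is a method of Taubes; see \cite[\S5]{F}.

\section{The One-Point Model Calculation}\label{s:model}

Identify $\RR^4$ with the quaternions $\HH$, and $\mathfrak{su}(2)$ with
${\rm Im}\,\HH=\RR^3$. For $w\in\HH^*=\HH-\{0\}$ let $\rho(w)\in SO(3)$ be
the rotation $\xi\mapsto w\xi w^{-1}$.

The real $3\times3$ matrices of rank one form a connected submanifold $\cR$
of codimension four. Its normal space at $Q$ is
${\rm Hom}(\ker Q,\RR^3/{\rm im}\,Q)$. This is a tensor product of two
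planes, so it has an orientation independent of their bases. Thus $\cR$ has
a coorientation, invariant under left and right multiplication by $SO(3)$.

\begin{prop}\label{model}
Let $P$ be a real $3\times3$ matrix with singular values
$\sigma_1>\sigma_2>\sigma_3\ge0$, and put
\[
\Psi_0(w)=P+|w|^{-4}\rho(w),\qquad w\in\HH^*.
\]
Then $\Psi_0$ never vanishes, and it meets $\cR$ at exactly four points
$w_1,\dots,w_4$, all with $|w_i|^{-4}=\sigma_2$. The four intersections are
transverse and have the same sign.
\end{prop}

The number of solutions agrees with \cite[Lemma 2.2]{GS}, and is also
familiar from the theory of twinning in crystals \cite{BJ}. We deduce it
from the classical fact that an ellipsoid with unequal axes has two central
circular sections.

\begin{proof}
Multiplying $\Psi_0$ on both sides by rotations, and making an
orientation-preserving substitution $w\mapsto g_1wg_2$ with $|g_i|=1$, we
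may assume $P={\rm diag}(\sigma_1,\sigma_2,\pm\sigma_3)$. Write
$s=|w|^{-4}$, $M=\rho(w)$ and $Q=P+sM$. Since $P$ is not a multiple of a
rotation, $Q\ne0$.

Now $Q$ has rank one exactly when $P=-sM$ on some plane $\Pi$. In that case
$|P\xi|=s|\xi|$ on $\Pi$. As $\Pi$ contains a nonzero vector of the
$\xi_1\xi_2$-plane and one of the $\xi_2\xi_3$-plane, we get $s=\sigma_2$.
So $\Pi$ is one of the two planes
\begin{equation}\label{planes}
(\sigma_1^2-\sigma_2^2)^{1/2}\,\xi_1=\pm(\sigma_2^2-\sigma_3^2)^{1/2}\,\xi_3 .
\end{equation}
Conversely, on each of these planes $-P/\sigma_2$ is an isometry, and
extends to a unique rotation $M$. The two rotations differ, since $Q\ne0$.
Each pair $(s,M)$ comes from two points $\pm w$, so there are four
solutions.

The derivative of $\Psi_0$ maps $\HH$ isomorphically onto the matrices
$(t+\Xi)M$ with $t$ real and $\Xi$ skew. If transversality failed, some
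nonzero $t+\Xi$ would map the plane $M\Pi$ into the line ${\rm im}\,Q$, and
so would kill a nonzero vector of $M\Pi$. Then $t=0$, and $\Xi$ is the cross
product with a vector of $M\Pi$, so ${\rm im}\,Q\perp M\Pi$. For $n$ normal
to $\Pi$, the vector $Pn=Qn-sMn$ is therefore normal to $M\Pi=P\Pi$. Hence
$P^TP$ preserves $\Pi$ and equals $s^2$ there. This is impossible, because
the $\sigma_i$ are distinct.

Finally, $\Psi_0(-w)=\Psi_0(w)$ and $\Psi_0(iwi^{-1})=J\Psi_0(w)J$, where
$J=\rho(i)={\rm diag}(1,-1,-1)$ exchanges the planes (\ref{planes}). These
two symmetries preserve the orientation of $\HH$ and the coorientation of
$\cR$, and together they permute the four solutions transitively.
\end{proof}

The passage from one point to two rests on the following observation.

\begin{lemma}\label{twopoint}
For distinct $p,q\in\HH$, the map
\[
(c,y)\longmapsto(u,u')=\big(c(p-y),\,c(q-y)\big)
\]
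is a diffeomorphism from $\HH^*\times\HH$ onto $\{u\ne u'\}\subset\HH^2$,
with Jacobian $|p-q|^4|c|^4>0$.
\end{lemma}

\begin{proof}
The difference $u-u'=c(p-q)$ determines $c$, and then $u'$ determines $y$.
In the variables $(u-u',u')$ the derivative is block triangular. Its
diagonal blocks are right multiplication by $p-q$ and left multiplication
by $-c$.
\end{proof}

\section{The Spliced Connections}\label{s:splice}

A point of $\tM$ is specified by a background $[A_0]\in\M_k$, a center
$y\in N$, a size $\la$ and a gluing angle $m=\rho(g)$, $|g|=1$. The angle
refers to an oriented orthonormal frame of $T_yN$ and a trivialization of
$P_k$ at $y$, both chosen locally and smoothly in $y$. Let $z=z_y(x)\in\HH$
be the resulting normal coordinate about $y$, and put $r=|z|$. Write $A_0$
in radial gauge about $y$, and call its curvature $F_0$. Set
\[
c=\la^{-1/2}g^{-1},\qquad w=cz .
\]
The pair $(\la,m)$ is equivalent to $\pm c$. In the gauge that is singular
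at $y$, the standard instanton with these parameters is
\begin{equation}\label{bubble}
A_\std=\frac{{\rm Im}(w\,d\bar z\,c^{-1})}{|w|^2(\la+|w|^2)},\qquad
F_\std=\frac{w\,(d\bar z\wedge dz)\,w^{-1}}{(\la+|w|^2)^2}.
\end{equation}
We regard the ASD part of an $\mathfrak{su}(2)$-valued 2-form $F$ as a
$3\times3$ matrix $\Mat F$. For this we use the radially parallel basis of
$\Lambda^2_-$ in which $\Mat(d\bar z\wedge dz)=I$ at $y$. Thus
$\Mat F_\std=(\la+|w|^2)^{-2}\rho(w)(I+O(r^2))$.

The spliced connection of \cite[\S3]{GS} is
\begin{equation}\label{splice}
A=\beta_1A_0+\beta_2A_\std,\qquad
\beta_1=\beta(r/R_1),\quad\beta_2=1-\beta(r/R_2),
\end{equation}
where $\beta=0$ on $[0,\frac12]$, $\beta=1$ on $[2,\infty)$ and
$0\le\beta'\le1$. The radii $R_1<R_2$ tend to zero uniformly with $\la$.
Where the second singular value of $\Mat F_0(y)$ is positive, they are
required to satisfy
\begin{equation}\label{radii}
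R_1^2<10^{-6}\la\,\sigma_1(\Mat F_0(y))^{-1/2},\qquad
R_2^2>10^{6}\la\,\sigma_2(\Mat F_0(y))^{-1/2}
\end{equation}
for small $\la$, locally uniformly. We use nothing else about them; one
possible choice is $R_1=\la^{2/3}$, $R_2=\la^{1/3}$.

The space $\tM$ carries the product orientation of
$\M_k\times N\times(0,\infty)\times SO(3)$ \cite[\S3]{D}. On the last two
factors this is the standard orientation in the variable $a=\la g\in\HH^*$.
It is also standard in $c=|a|^{1/2}a^{-1}$, since quaternionic inversion
preserves orientation. Both $\nu_p$ and $\nu_q$ are cooriented by $\cR$.
The opposite convention would reverse both and leave our count unchanged.

After a linear change of coordinates, which multiplies $L$ by a constant,
we may assume that the coordinate frame of our patch agrees at the origin
with the chosen orthonormal frame. The aim of this section is the following
count.

\begin{theorem}\label{six}
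Fix $A_0$, and suppose that $P=\Mat F_0(0)$ has distinct singular values.
There are $\la_1,C>0$ such that, for all small $L$, exactly six triples
$(y,\la,m)$ with $\la<\la_1$ give a connection in $\nu_p\cap\nu_q$. All six
have $\la\le CL^2$, and all are transverse intersections of sign $+1$.
\end{theorem}

We begin with a lemma in which $p$, $q$ and $L$ play no part. Let
$\sigma_i$ and $w_i$ be as in Proposition \ref{model}. Choose disjoint
closed balls $D_i$ about the $w_i$, in the interior of the annulus
\[
W=\{w:\ 10^{-8}\sigma_2\le|w|^{-4}\le10^8\sigma_1\}.
\]
For small $y$ and $\la$, (\ref{radii}) gives $\beta_2=1$ on $W$ and in its
hole, and $\beta_1=1$ on $W$ and beyond it. On $W$, therefore,
\[
F_A=F_0+F_\std+A_0\wedge A_\std+A_\std\wedge A_0 .
\]
Put $t=c^{-1}$, so that $z=tw$ and $\la=|t|^2$. By (\ref{bubble}), the
coefficients of each term in the basis $dz$ are smooth in $(y,t,w)$,
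{\it even at $t=0$}. Thus for $w\in W$
\begin{equation}\label{smooth}
\Mat F_A=\Psi(y,t,w),\qquad\mbox{with $\Psi$ smooth and }\
\Psi(0,0,w)=\Psi_0(w).
\end{equation}

\begin{lemma}\label{four}
There are $r_1,\la_1>0$ with the following property. If $\dist(0,y)<r_1$
and $\la<\la_1$, then $F_A^-$ is reducible at exactly four points of the
ball $r<2r_1$, and their coordinates $w$ lie one in each $D_i$.
\end{lemma}

\begin{proof}
On the compact set $W$ this follows from (\ref{smooth}) and the
transversality in Proposition \ref{model}. It remains to show that there
are no reducible points off $W$. Use the quaternionic norm on
$\mathfrak{su}(2)$, so that $|d\bar z\wedge dz|=\sqrt{24}$ at $y$ and the
operator norm of $\Mat F$ is at most $|F|$. For small $r_1$,
\begin{gather*}
|F_0|\le5\sigma_1,\qquad|A_0|\le3\sigma_1r,\qquad|d\beta_i|\le2/r,\\
|F_\std|\le5\la^2r^{-4}=5|w|^{-4},\qquad
|A_\std|\le2\min(r^{-1},\la^2r^{-3}).
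\end{gather*}

In the hole of $W$ we have $A=A_\std+\beta_1A_0$, so for small $r_1$
\[
|F_A-F_\std|\le|F_0|+2|d\beta_1||A_0|+2|A_0|^2+4|A_0||A_\std|\le50\sigma_1 .
\]
For small $\la$, every singular value of $\Mat F_\std$ exceeds
$10^7\sigma_1$ there. So $F_A^-$ has rank three. This includes the point
$y$, near which $A$ is the standard instanton.

Beyond $W$ we have $A=A_0+\beta_2A_\std$, and in the same way
\[
|F_A-F_0|\le\big(5+8+8\la|w|^{-2}+24\sigma_1r^2\big)|w|^{-4}
\le10^{-6}\sigma_2 .
\]
The second singular value of $\Mat F_0$ exceeds $\sigma_2/2$ when $r_1$ is
small. So $F_A^-$ has rank at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Decrease $\la_1$ so that $2R_2<r_1/2$. If $\dist(0,y)\ge r_1$ and $L$ is
small, then $A=A_0$ near $p$, and $[A]\notin\nu_p$. We may therefore assume
that Lemma \ref{four} applies and that $p$ and $q$ lie in its ball.

Put $u=w(p)$ and $u'=w(q)$, and rescale by $c=c'/L$, $y=Ly'$. Suppose
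$[A]\in\nu_p\cap\nu_q$. Since $p\ne q$, Lemma \ref{four} places $u$ and
$u'$ in {\it different} balls $D_i$. Hence
$|u-u'|=|c|\,|z(p)-z(q)|$ is bounded above and below, and $|c|$ is
comparable to $1/L$. It follows that $\la=|c|^{-2}\le CL^2$ and
$\dist(y,p)=|u|/|c|\le CL$. So all solutions $(c',y')$ lie in one compact
subset of $\HH^*\times\HH$, independent of $L$.

Since $z_y(x)$ is smooth and equals $x-y$ to first order at $x=y=0$, the
functions $u$ and $u'$ of $(L,c',y')$ extend smoothly to $L=0$, where
\[
u=c'(1-y'),\qquad u'=c'(-1-y').
\]
By (\ref{smooth}) the pair $(\Mat F_A(p),\Mat F_A(q))$ also extends
smoothly, wherever $u$ and $u'$ are interior to $W$. At $L=0$ it equals
$(\Psi_0(u),\Psi_0(u'))$. By Lemma \ref{twopoint} and Proposition
\ref{model}, this limit meets $\cR\times\cR$ exactly at the twelve points
\[
(u,u')=(w_i,w_j),\qquad i\ne j,
\]
and does so transversely, with sign $(\pm1)^2=+1$. For small $L$ the
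implicit function theorem gives one solution near each of the twelve, again
transverse and positive. By compactness there are no others. Identifying
$c$ with $-c$ leaves six.
\end{proof}

\section{Summing over the Backgrounds}\label{s:count}

Let $\omega=[\Sigma_1]\cdots[\Sigma_n]$, with the $\Sigma_i$ in general
position. Take closed tubular neighborhoods $\tilde\Sigma_i$ that miss the
origin, so thin that any subfamily with a common point has
$\sum{\rm codim}\,\Sigma_i\le4$. Then $V_\omega=\bigcap V_i$, where $V_i$
represents $\mu([\Sigma_i])$, has the same codimension as $\Sigma_i$, and
depends only on the restriction of a connection to $\tilde\Sigma_i$
\cite{DK}. Rational multiplicities are understood where needed. The word
``generic'' in Theorem \ref{main1} stands for the following conditions.

\begin{itemize}
\item[(G1)] $\M_k\cap V_\omega$ is finite and transverse, with signed count
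$D(\omega)$.
\item[(G2)] At each of its points, $\Mat F_0(0)$ has distinct singular
values.
\item[(G3)] For small $L$, any subfamily of $V_1,\dots,V_n,\nu_p,\nu_q$ of
total codimension at least $\dim\M_k+4$ has no common point in $\M_k$.
\end{itemize}
These are the general position assumptions of \cite[\S4]{GS}, where the
first two precede the theorem and the third is made in its proof. The
stable range enters only through these conditions.

\begin{proof}[Proof of Theorem \ref{main1}]
The connection (\ref{splice}) equals $A_0$ outside the closed ball $B$ of
radius $2R_2$ about $y$. On $\tM^0$ this radius tends to zero with $L$. By
compactness, for small $L$ those $\tilde\Sigma_i$ that meet $B$ have a
common point, and there are none if $B$ contains $p$ or $q$.

Let $[A]\in\tM^0\cap V_\omega\cap\nu_p\cap\nu_q$. These conditions have
total codimension $\dim\M_k+8$. If $B$ contained neither $p$ nor $q$, then
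$A_0$ would satisfy all of them except a subfamily of codimension at most
four, contrary to (G3). So $B$ misses every $\tilde\Sigma_i$. At and near
our gluing data, the condition $[A]\in V_\omega$ is then just the condition
$[A_0]\in V_\omega$.

By (G1) and (G2) there are finitely many such backgrounds, and Theorem
\ref{six} applies to each. Since $0<\alpha<2$, we have
$CL^2<KL^\alpha<\la_1$ for all of them once $L$ is small. Each background
thus contributes exactly six points. At these the derivative of the
defining equations is block triangular, so each point has the sign of
$[A_0]$ in $\M_k\cap V_\omega$. The total is $6D(\omega)$.
\end{proof}

The same proof allows any cutoff on $\la$ between a large multiple of $L^2$
and a small constant.

\section{Differential forms and the fiber}\label{s:fiber}

We turn to Theorem \ref{main2}. From now on $A$ is ASD with curvature $F$,
and the norm on $\mathfrak{su}(2)$ is $|\xi|^2=-\tr\xi^2$, so that
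$\tr(F\wedge F)=|F|^2\dvol$. Let $\Delta=\nabla_A^*\nabla_A$, and let $G$
be its inverse on sections of the adjoint bundle. Tangent vectors to
${\cal B}^*_{k+1}$ are 1-forms $\psi\in\ker d_A^*$. With
$\{\psi,\psi'\}=-\sum_j[\psi_j,\psi'_j]$ in an orthonormal frame, the form
$\mu_d(x)$ is defined by
\begin{equation}\label{mud}
\mu_d(x)=\frac1{8\pi^2}\tr(\cF_x\wedge\cF_x),\qquad
\cF_x(\psi,\psi')=2\,G\{\psi,\psi'\}(x).
\end{equation}
Up to a sign that does not affect $\mu_d$, the form $\cF_x$ is the
curvature of the universal connection along ${\cal B}^*_{k+1}\times\{x\}$
\cite[\S5.2]{DK}.

Write $Z=Z_{\la_0}$. A point $[A]\in Z$ has a center $y$ and a size $\la$.
As $\la\to0$, it converges away from its center, modulo gauge, to the
irreducible background $A_0$. Let $z$ and $r$ be as before, and put
\[
f=\frac{\la^2}{(\la^2+r^2)^2},\qquad\ep={\rm const}\cdot\la^{1/2},\qquad
d_x=\dist(x,\cdot).
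\]
Let $\chi$ be a fixed cutoff function of $r/\ep$, equal to $1$ for
$r\le\ep$ and to $0$ for $r\ge2\ep$. The symbol $\lesssim$ denotes
inequality up to a constant independent of $[A]$, of $\la_0$ and of all
points of $N$. We need three properties of $Z$.

\begin{itemize}
\item[(H1)] There is a finite cover of $N$ by balls $U_i$ such that the part
of $Z$ with center in $U_i$ is doubly covered, preserving orientation, by
$\{(a,y)\in\HH^*\times U_i:|a|<\la_0\}$. The point $(a,y)$ has size
$\la=|a|$ and center $y$.

\item[(H2)] For each $K$, we have $|F|/f\to\sqrt{48}$ uniformly on
$r\le K\la$ as $\la\to0$.

\item[(H3)] For a tangent vector $v=(\dot a,\dot y)$, put
\[
b=\dot y,\quad h=\dot aa^{-1},\quad X_v=\chi\cdot(b+hz),\quad
\|v\|^2=|b|^2+\la|h|^2 .
\]
Write the image of $v$ in $\ker d_A^*$ as $\psi_v=-\iota_{X_v}F+\xi_v$.
There is $\delta\in(0,1)$ such that
$\|d_x^{-\delta}\xi_v\|_{L^4}\lesssim\|v\|$ for all $x\in N$.
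\end{itemize}

Here (H1) is contained in (Z1)--(Z2) of \cite{GS}, and (H2) is (Z3). The
vector field $X_v$ is the one introduced in (Z4), and (H3) is the first of
the three bounds assumed in (Z5), without its extra factor
$\la^{\delta'}$. We read distances and vector fields in normal coordinates
at $y$, using an oriented orthonormal frame on $U_i$. Adding to $h$ a term
linear in $\dot y$, as a different choice of frame might, would change
nothing below. The estimate in (Z4) and the other two in (Z5) are not
needed.

Assign each $y\in N$ measurably to one $U_i$ containing it. An integral
over $Z$ is then half the integral over $\{0<|a|<\la_0\}\times N$. We
measure forms on $Z$ with the norm $\|v\|$, whose volume form is
\begin{equation}\label{vol}
\la^{-2}\,d^4a\wedge\dvol(y).
\end{equation}

We also use two standard estimates for ASD connections on $N$. Both hold
for sufficiently small radii, when the $L^2$ norm of $F$ on the region
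named is below a fixed threshold.
\begin{itemize}
\item On a ball $B(x,s)$ one has
$|\nabla F|(x)\lesssim s^{-3}\|F\|_{L^2(B(x,s))}$. This is Uhlenbeck's
interior estimate \cite[\S\S2.3, 4.4]{DK}.
\item On an annulus $s_0<r<s_1$ one has
$|F|\lesssim s_0^2r^{-4}+s_1^{-2}$ for $2s_0\le r\le s_1/2$. See \cite{R}
for flat metrics and \cite{GP} in general.
\end{itemize}

\begin{lemma}\label{apriori}
For small $\la_0$, the first eigenvalue of $\Delta$ is bounded away from
zero on $Z$, and
\begin{equation}\label{decay}
|F|+(\la+r)|\nabla F|\lesssim f\qquad\mbox{for }r\le2\ep .
\end{equation}
\end{lemma}

\begin{proof}
If the first claim failed, there would be a sequence with $\la_n\to0$ and
$y_n\to y$, and sections with $\|\phi_n\|_2=1$ and
$\|\nabla\phi_n\|_2\to0$. By the Kato and Sobolev inequalities the $\phi_n$
are bounded in $L^4$, so no $L^2$ mass concentrates at $y$. A subsequence
then converges off $y$ to a nonzero $A_0$-parallel section, contradicting
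irreducibility.

The energy of $A$ exceeds that of $A_0$ by $8\pi^2$. Fix $K$ large and
$s_1$ small. For small $\la$, the ball $r\le K\la$ carries energy close to
$8\pi^2$ by (H2), and the region $r\ge s_1$ carries energy close to that of
$A_0$. The annulus between them therefore has small energy. The annulus
estimate and (H2) give $|F|\lesssim f+1\lesssim f$ for $r\le4\ep$. Now
apply the interior estimate with $s$ a small multiple of $\la+r$.
\end{proof}

\section{Integrating the local term}\label{s:local}

Following \cite{GS}, we compare $\cF_x$ and $\mu_d(x)$ with the forms
\[
\Phi_x(v,v')=F(X_v,X_{v'})(x),\qquad
\muloc(x)=\frac1{8\pi^2}\tr(\Phi_x\wedge\Phi_x).
\]

\begin{prop}\label{local}
Fix a small $\la_0$. The form $\muloc(p)\wedge\muloc(q)$ is nonnegative,
and vanishes if $p=q$. Its integral over $Z$ is bounded independently of
$p$ and $q$, and tends to $1/2$ uniformly as $0<\dist(p,q)\to0$.
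\end{prop}

\begin{proof}
Define a function $e$ by $e\,d^4z=(8\pi^2)^{-1}\chi^4|F|^2\dvol$. Then
$\muloc(x)$ is $e(x)$ times the pullback of $d^4z$ under the linear map
$v\mapsto b+hz(x)$. Subtracting this map at $q$ from the one at $p$, as in
Lemma \ref{twopoint}, gives
\begin{equation}\label{product}
\muloc(p)\wedge\muloc(q)
=e(p)\,e(q)\,\frac{|z(p)-z(q)|^4}{|a|^4}\ d^4a\wedge\dvol(y).
\end{equation}
This proves the first two claims. The form vanishes unless $y$ is within
$2\ep$ of both points, so we may assume $\ell=\dist(p,q)$ is small and
positive.

Take normal coordinates in which $p=0$ and $q=\ell$, and substitute
$a=\ell a'$, $y=\ell y'$. Put
\[
u=-a'^{-1}y',\qquad u'=a'^{-1}(1-y'),\qquad
\theta(u)=\frac{6}{\pi^2(1+|u|^2)^4}.
\]
The function $\theta$ is the charge density of the standard instanton, and
$\int_\HH\theta=1$. By (H2), as $\ell\to0$ the form (\ref{product})
converges pointwise on $\HH^*\times\HH$ to
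\[
\theta(u)\,\theta(u')\,|a'|^{-12}\,d^4a'\wedge d^4y'
=\theta(u)\,\theta(u')\,d^4u\wedge d^4u'.
\]
The equality is Lemma \ref{twopoint} with $c=a'^{-1}$, for which
$d^4c=|a'|^{-8}d^4a'$. By (\ref{decay}), the form (\ref{product}) is always
at most a fixed multiple of this limit. The limit has integral
$(\int\theta)^2=1$, and the double cover contributes a factor $1/2$.
Dominated convergence applies along every sequence of pairs $(p,q)$ with
$\ell\to0$, so the convergence is uniform.
\end{proof}

\section{Integrating the remainder}\label{s:rem}

Let $\Omega(p,q)=\mu_d(p)\wedge\mu_d(q)-\muloc(p)\wedge\muloc(q)$.

\begin{prop}\label{remainder}
We have $\int_Z|\Omega(p,q)|\lesssim\la_0^\delta$, and $\int_Z\Omega(p,q)$
is continuous on $N\times N$.
\end{prop}

This follows from a pointwise estimate on $E_x=\cF_x-\Phi_x$, whose proof
we defer to \S\ref{s:est}.

\begin{prop}\label{est}
We have $|E_x|\lesssim\la^{\delta-1}$ for all $x$, and $|E_x|\lesssim1$ if
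$r(x)\ge4\ep$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{remainder}]
Evaluate $\Omega$ on an orthonormal basis made of four vectors with $h=0$
and four with $b=0$. All eight have $|X_v|\lesssim1$, and the last four
have $|X_v|\lesssim\la^{-1/2}r$. The result is a sum of terms with $j$
factors $\Phi$ and $4-j$ factors $E$, where $0\le j\le3$. In each term two
factors are taken at $p$ and two at $q$.

Fix $a$ and integrate in $y$. Let $Y$ be the set of centers within $4\ep$
of $p$ or $q$. Off $Y$ only the terms with $j=0$ survive, and they are
bounded. We claim that the product of the norms of the $j$ factors $\Phi$
has integral $\lesssim\la^{2-j}$ over $Y$. Denoting values at $p$ and $q$
by subscripts, we have $|\Phi_p|\lesssim f_p$ and
\[
{\rm vol}(Y)\lesssim\la^2,\quad\int_Nf_p^2\lesssim1,\quad
\int_Nf_p^2r_p^2\lesssim\la^2,\quad f\le\la^{-2},\quad fr^2\le1 .
\]
For $j\le2$ the claim follows from the first two bounds and the
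Cauchy-Schwarz inequality. For $j=3$, at least two of the six arguments of
the factors $\Phi$ have $b=0$. Up to exchanging $p$ and $q$, the product is
therefore $\lesssim\la^{-1}f_p^2f_q(r_p^2+r_q^2)$. By the last four bounds
this has integral $\lesssim\la^{-1}$, as claimed.

Proposition \ref{est} now gives
\[
\int_N|\Omega|\,\dvol(y)\lesssim
1+\sum_{j=0}^3\la^{2-j}\la^{(4-j)(\delta-1)}\lesssim\la^{\delta-2}.
\]
By (\ref{vol}),
$\int_Z|\Omega|\lesssim\int_{|a|<\la_0}|a|^{\delta-4}d^4a
\lesssim\la_0^\delta$. For fixed $a$ the integrand is bounded, and is
continuous in $(p,q)$. Dominated convergence, first in $y$ and then in $a$,
gives the continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Propositions \ref{local} and \ref{remainder}, the integrals
$\int_Z|\mu_d(p)\wedge\mu_d(q)|$ are uniformly bounded, and uniformly in
$p$
\[
\lim_{q\to p}I(p,q)=\frac12+I(p,p),\qquad|I(p,p)|\lesssim\la_0^\delta .
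\]
This proves (\ref{lims}). By Fubini's theorem, the integral in
(\ref{smeared}) equals $\iint I(x,x')\varphi_L(x)\varphi_L(x')$. The
diagonal has measure zero, and off it $I(x,x')\to\frac12+I(p,p)$ as
$(x,x')\to(p,p)$. This proves (\ref{smeared}).
\end{proof}

\section{The proof of Proposition \ref{est}}\label{s:est}

Fix $v,v'$ of norm one, and write $X=X_v$, $X'=X_{v'}$ and
$B=\{r\le2\ep\}$. As a function of $x$, the section $E_x(v,v')$ is $GS$,
where
\[
S=2\{\psi_v,\psi_{v'}\}-\Delta\big(F(X,X')\big).
\]
We first bound $S$ and then apply the Green operator. The cancellation in
the next lemma is also the starting point in \cite[\S\S8, 10]{GS}, which
builds on earlier work of Groisser.

\begin{lemma}\label{cancel}
On $B$ we have
$\big|\Delta(F(X,X'))-2\{\iota_XF,\iota_{X'}F\}\big|\lesssim f+\la^{-1}$.
\end{lemma}

\begin{proof}
Let ${\cal Q}\subset{\rm End}(TN)$ be spanned by the identity and the
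self-dual skew endomorphisms. In any oriented orthonormal frame it is the
algebra of left multiplications by quaternions. For $H,H'\in{\cal Q}$,
summing over such a frame,
\begin{equation}\label{zero}
\sum_jF(He_j,H'e_j)=0,\qquad\sum_j(\nabla_jF)(He_j,\,\cdot\,)=0 .
\end{equation}
The first sum pairs the ASD form $F$ with $H'H^T\in{\cal Q}$, so it
vanishes. For $H=I$ the second identity is the Yang-Mills equation. For
skew $H$ the Bianchi identity gives
$2H_{ij}\nabla_jF_{il}=H_{ij}\nabla_lF_{ij}$, which vanishes because
$\nabla_lF$ is ASD.

Let $\tau=1$ for $r\le\ep$ and $\tau=\la^{-1}$ for $\ep<r\le2\ep$. We have
$|b|\le1$ and $|h|\le\la^{-1/2}$. In normal coordinates the metric is
Euclidean up to $O(r^2)$, and the Christoffel symbols are $O(r)$ with
bounded derivatives. Differentiating $X=\chi\cdot(b+hz)$ therefore gives
\[
|X|\lesssim1,\qquad\nabla X=H+O(\tau r),\qquad|\nabla^2X|\lesssim\tau,
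\]
with $H\in{\cal Q}$ and $|H|\lesssim\la^{-1/2}$. The same holds for $X'$.

Expand $\Delta(F(X,X'))$ by the Leibniz rule. The Bianchi and Yang-Mills
equations give the Weitzenb\"ock formula
$(\Delta F)_{il}=-2\sum_j[F_{ij},F_{lj}]+O(|F|)$, in which the last term
comes from the Riemann tensor. Hence
\[
(\Delta F)(X,X')=2\{\iota_XF,\iota_{X'}F\}+O(f).
\]
By (\ref{zero}) and (\ref{decay}), the remaining terms are
\[
\lesssim\tau|F|+\tau r|\nabla F|+\big(\la^{-1/2}\tau r+\tau^2r^2\big)|F|
\lesssim\tau f .
\]
Finally $\tau f\lesssim f+\la^{-1}$, because $f\lesssim1$ for $r\ge\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est}]
Put $\zeta=1+|\xi_v|+|\xi_{v'}|$, so that
$\|d_x^{-\delta}\zeta\|_4\lesssim1$ by (H3). Since $X$ and $X'$ vanish off
$B$, Lemma \ref{cancel} and (\ref{decay}) give
\[
|S|\lesssim\zeta^2+{\bf 1}_B\,(\la^{-1}+f\zeta).
\]
By Lemma \ref{apriori} and Lemma \ref{green} below,
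$|GS|(x)\lesssim\int_Nd_x^{-2}|S|$. H\"older's inequality then yields
\begin{align*}
|GS|(x)\lesssim{}&\|d_x^{2\delta-2}\|_2\,\|d_x^{-\delta}\zeta\|_4^2
+\la^{-1}\int_Bd_x^{-2}
+\|d_x^{\delta-2}f\|_{L^{4/3}(B)}\|d_x^{-\delta}\zeta\|_4\\
\lesssim{}&1+\|d_x^{\delta-2}f\|_{L^{4/3}(B)} .
\end{align*}
Note that $\|f\|_{4/3}\lesssim\la$. The region $d_x\ge\la$ thus contributes
$\lesssim\la^{\delta-2}\cdot\la$ to the last norm. The region $d_x\le\la$
contributes $\lesssim\la^{\delta+1}\sup f\le\la^{\delta-1}$. This proves
the first bound. If $r(x)\ge4\ep$, then $d_x\gtrsim\la^{1/2}$ on $B$, and
the norm is $\lesssim\la^{\delta/2-1}\cdot\la\le1$.
\end{proof}

\section{Appendix}

The point of the following bound is that it depends on the connection only
through the first eigenvalue.

\begin{lemma}\label{green}
Let $\nabla$ be a metric connection on a vector bundle over $N$ with
$\nabla^*\nabla\ge\kappa>0$, and let $G=(\nabla^*\nabla)^{-1}$. For every
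smooth section $S$,
\[
|GS|(x)\le C(N,\kappa)\int_Nd_x^{-2}|S| .
\]
\end{lemma}

\begin{proof}
Let $\phi=GS$. Kato's inequality gives
$d^*d\,(|\phi|^2+t^2)^{1/2}\le|S|$ for every $t>0$. After adding a
constant, the scalar Green function of $N$ with pole at $x$ lies between
$0$ and $Cd_x^{-2}$ \cite[Theorem 4.13]{A}. Apply Green's formula and let
$t\to0$ to get
\begin{equation}\label{kato}
|\phi|(x)\lesssim\|\phi\|_1+\int_Nd_x^{-2}|S| .
\end{equation}
Since $\|\phi\|_1\lesssim\|\phi\|_2\le\kappa^{-1}\|S\|_2$, it follows that
$\|GS\|_\infty\lesssim\|S\|_\infty$ for all $S$. As $G$ is symmetric,
duality gives $\|\phi\|_1\lesssim\|S\|_1\lesssim\int_Nd_x^{-2}|S|$.
Substitute this into (\ref{kato}).
\end{proof}

\end{document}
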